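\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Ha}{H^1_a}
\newcommand{\Vz}{\mathcal V_0}
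\newcommand{\Id}{\mathrm I}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\begin{document}

\title[A coarse $A_2$ condition and boundary regularity]
{A coarse $A_2$ condition, Harnack inequalities,\\ and boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35B45, 35B65, 31B25, 35B27}
\keywords{Degenerate elliptic equations, coarse ellipticity, Muckenhoupt
weights, Harnack inequality, Wiener criterion, boundary Harnack inequality}

\begin{abstract}
Nystr\"om recently proved boundary regularity for degenerate symmetric
elliptic equations under uniform coarse ellipticity, a multiscale
hypothesis with a restricted range of parameters, and showed that this
hypothesis is incomparable with $A_2$ weighted ellipticity. We prove that
one weaker condition, implied by both, suffices in every dimension
$n\geq2$: the ratio of the upper and lower coarse-grained conductivities
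of each cube is at most $K$. No sum over finer scales and no parameter
restriction is needed. The Harnack constant is at most
$\exp(C\sqrt K\log^C(eK))$, which is optimal up to the logarithm. Under
uniform coarse ellipticity with arbitrary parameters we obtain the optimal
bound without a logarithm. We deduce a Wiener criterion in all bounded
open sets and the boundary Harnack inequality in NTA domains. We also
determine exactly for which parameters the two earlier classes are
incomparable, using a single weight that is uniformly coarse elliptic for
all parameters and whose logarithm is in BMO on no cube.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

We study the equation
\begin{equation}\label{eq:equation}
 -\operatorname{div}(a\nabla u)=0
\end{equation}
for symmetric measurable coefficients that need not be bounded above or
below. A scale-invariant boundary theory is available for coefficients
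comparable to an $A_2$ weight \cite{FKS,FJK,FJKB}. Nystr\"om \cite{N}
developed such a theory under uniform coarse ellipticity, and proved that
neither hypothesis implies the other.

We show that the two hypotheses are special cases of a single condition,
and that this condition is enough for the boundary theory. It is obtained
from Muckenhoupt's condition by replacing the arithmetic and harmonic means
on a cube by the two coarse-grained matrices of that cube.

\subsection{Assumptions on the coefficients}

Let $n\geq2$. We always assume that $a\colon\R^n\to\R^{n\times n}$ is
symmetric, positive definite almost everywhere, and satisfies
\begin{equation}\label{eq:basic}
 \tr a,\ \tr a^{-1}\in L^1_{\loc}(\R^n).
\end{equation}
Cubes are open and axis-parallel. We write $\ell(Q)$ for the side of $Q$,
$\rho Q$ for its concentric dilate, $Q(x,r)$ for the cube with center $x$
and side $r$, and $f_Q$ for the mean of $f$ on $Q$. Put
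$\cE_G(f,g)=\int_Ga\nabla f\cdot\nabla g\d x$ and $\cE_G(f)=\cE_G(f,f)$.
The subscript is omitted when $G=\R^n$.

A \emph{cell} is a cube or one of the $n!$ simplices obtained by ordering
the coordinates in a cube. For a cell $U$, let $\Ha(U)$ be the completion
of the smooth integrable functions of finite energy in the norm
$(f_U^2+\cE_U(f))^{1/2}$. The coarse-grained matrices of \cite{AK,AAKT}
are given by
\begin{align*}
 a_Ue\cdot e&=\inf_{\varphi\in C_0^\infty(U)}
   \fint_Ua(e+\nabla\varphi)\cdot(e+\nabla\varphi)\d x,\\
 a_{*,U}^{-1}e\cdot e&=\sup_{h\in\Ha(U)}
   \fint_U(2e\cdot\nabla h-a\nabla h\cdot\nabla h)\d x.
\end{align*}
Using operator norms, set $\Lambda(U)=|a_U|$ and
$\lambda(U)=|a_{*,U}^{-1}|^{-1}$. Our hypothesis is the \emph{coarse $A_2$
condition}
\begin{equation}\tag{CA}\label{eq:CA}
 \Lambda(Q)\leq K\lambda(Q)\qquad\text{for every cube }Q.
\end{equation}

To state the hypothesis of \cite{N}, let $\cT_k(Q)$ consist of the simplices
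of the $3^{kn}$ triadic subcubes of $Q$. A \emph{tuple} is any $(p,q,s,t)$
with $1\leq p,q<\infty$ and $s,t>0$. Define
\begin{align*}
 \Lambda_{s,1,p}(Q)^{1/2}&=(1-3^{-s})\sum_{k\geq0}3^{-ks}
  \Bigl(\frac1{\#\cT_k(Q)}\sum_{T\in\cT_k(Q)}\Lambda(T)^p\Bigr)^{1/(2p)},\\
 \lambda_{t,1,q}(Q)^{-1/2}&=(1-3^{-t})\sum_{k\geq0}3^{-kt}
  \Bigl(\frac1{\#\cT_k(Q)}\sum_{T\in\cT_k(Q)}\lambda(T)^{-q}\Bigr)^{1/(2q)}.
\end{align*}
Uniform coarse ellipticity means that, for some $1\leq\Theta<\infty$,
\begin{equation}\tag{UC}\label{eq:UC}
 \Lambda_{s,1,p}(Q)\,\lambda_{t,1,q}(Q)^{-1}\leq\Theta
 \qquad\text{for every cube }Q.
\end{equation}
The results of \cite{N} require in addition that the tuple be
\emph{admissible}:
\begin{equation}\label{eq:admissible}
 n\geq3,\qquad p,q>1,\qquad
 s+t+\frac{n-1}2\Bigl(\frac1p+\frac1q\Bigr)<1.
\end{equation}
We never assume \eqref{eq:admissible}. Finally, $a$ is \emph{$A_2$ weighted
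elliptic} if $cw\Id\leq a\leq Cw\Id$ for some $w\in A_2(\R^n)$ and
constants $c,C>0$.

\subsection{Energy solutions and boundary values}

We use the solution class of \cite{N}. The space $\cF$ is the closure of
$C_0^\infty(\R^n)$ in the norm $(\|f\|_{L^2}^2+\cE(f))^{1/2}$, and
$\cF_{\loc}(D)$ consists of the functions that agree locally in $D$ with
elements of $\cF$. A subsolution in $D$ is a function $u\in\cF_{\loc}(D)$
with $\cE_D(u,\varphi)\leq0$ for all $0\leq\varphi\in C_0^\infty(D)$.
Supersolutions and solutions are defined accordingly.

For bounded open $D$, let $\Vz(D)$ be the completion of $C_0^\infty(D)$ in
the norm $\cE^{1/2}$. For compact $F\subset D$, let $\cA(F,D)$ be the set
of Lipschitz functions $0\leq\varphi\leq1$ that have compact support in $D$
and equal one near $F$. Put
\[
 \capa(F,D)=\inf_{\varphi\in\cA(F,D)}\cE(\varphi),\qquad
 \cc(Q)=\capa(\overline Q,2Q).
\]

If $\Om$ is bounded and open and $f$ is Lipschitz, there is a unique
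solution $H_\Om f\in f+\Vz(\Om)$. The operator $H_\Om$ obeys the maximum
principle and extends to $C(\partial\Om)$ by uniform approximation
\cite[Proposition 2.14 and Lemma 2.15]{N}. A point $\xi\in\partial\Om$ is
\emph{regular} if $H_\Om f(x)\to f(\xi)$ as $x\to\xi$, for every
$f\in C(\partial\Om)$.

\subsection{Main results}

The first theorem contains the interior estimates on which the boundary
results rest.

\begin{thm}\label{thm:harnack}
Assume \eqref{eq:CA}. Then subsolutions are locally bounded above. There is
$H<\infty$ such that every nonnegative supersolution in a cube $Q$
satisfies
\begin{equation}\label{eq:WH}
 \Bigl(\fint_{(5/8)Q}u^{1/40}\d x\Bigr)^{40}\leq H\essinf_{(1/2)Q}u,
\end{equation}
and every nonnegative solution in $Q$ satisfies
\begin{equation}\label{eq:H}
 \esssup_{(1/2)Q}u\leq H\essinf_{(1/2)Q}u.
\end{equation}
The constant can be chosen as follows.
\begin{enumerate}
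\item One may take $H=\exp\bigl(C\sqrt K\,(\log(eK))^C\bigr)$ with
$C=C(n)$.
\item If \eqref{eq:UC} holds for an arbitrary tuple, then \eqref{eq:CA}
holds with $K=C\Theta$, and one may take $H=\exp(C\sqrt\Theta)$. Here
$C=C(n,s,t)$.
\end{enumerate}
\end{thm}

\begin{rem}
The example $a=\operatorname{diag}(1,K,1,\dots,1)$,
$u=\exp(\sqrt Kx_1)\cos x_2$ of \cite{AADKM,AAKT} has $\Theta=K$ and forces
$H\geq\exp(\sqrt K/2)$. Thus (ii) is optimal, and (i) is optimal up to the
logarithm. We do not know whether that logarithm can be removed. The
exponent $1/40$ has not been optimized. As usual, \eqref{eq:H} gives
locally H\"older continuous representatives of solutions, which we use
below.
\end{rem}

The second theorem completes the comparison of coefficient classes in
\cite[Theorem 1.4]{N}.

\begin{thm}\label{thm:classes}
The following assertions hold for every $n\geq2$.
\begin{enumerate}
\item Condition \eqref{eq:CA} follows from $A_2$ weighted ellipticity, and
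also from \eqref{eq:UC} for any tuple.
\item All $A_2$ weighted elliptic coefficients satisfy \eqref{eq:UC} for a
given tuple if and only if
\begin{equation}\label{eq:range}
 2s+n/p\geq n\qquad\text{and}\qquad 2t+n/q\geq n.
\end{equation}
\item For every $\varepsilon>0$ there is a coefficient $a=w\Id$ that
satisfies \eqref{eq:basic}, satisfies \eqref{eq:CA} with $K=1+\varepsilon$,
and satisfies \eqref{eq:UC} for every tuple, while $\log w\notin
\mathrm{BMO}(Q)$ for every cube $Q$.
\end{enumerate}
Hence the \eqref{eq:UC} class and the $A_2$ weighted class are incomparable
exactly when \eqref{eq:range} fails. Otherwise the first strictly contains
the second.
\end{thm}

The weight in \cite{N} depends on $s$ and is singular on a Cantor set. The
weight in (iii) serves all tuples at once. Since logarithms of $A_\infty$
weights belong to BMO, none of its nonzero powers is comparable to an
$A_\infty$ weight on any cube.

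The third theorem replaces the geometric hypothesis of
\cite[Theorem 1.6]{N} by a necessary and sufficient condition.

\begin{thm}\label{thm:wiener}
Assume \eqref{eq:CA}. Let $\Om$ be bounded and open, let
$\xi\in\partial\Om$, and put $Q_j=Q(\xi,2^{-j})$. Then $\xi$ is regular if
and only if
\begin{equation}\label{eq:wiener}
 \sum_{j\geq0}\frac{\capa(\overline Q_j\setminus\Om,2Q_j)}
 {|a_{Q_j}|\,2^{-j(n-2)}}=\infty.
\end{equation}
\end{thm}

For the last theorem, NTA data $(\kappa,M,R_0)$ and corkscrew points
$A_r(\xi)$ are as in \cite[Definition 1.2]{N}.

\begin{thm}\label{thm:BHI}
Assume \eqref{eq:CA}, and let $\Om$ be a bounded NTA domain with data
$(\kappa,M,R_0)$. Then all conclusions of \cite[Theorems 1.6 and 1.8]{N}
hold, with $(n,K)$ as the only coefficient data. In particular, the
continuous Dirichlet problem is uniquely solvable, and there are
$L_0,C,\alpha>0$, depending only on $n,K,\kappa,M$, with the following
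property. Let $\xi\in\partial\Om$ and $0<r<R_0/L_0$. Let $u,v$ be positive
solutions in $\Om\cap B(\xi,L_0r)$ that vanish continuously on
$\partial\Om\cap B(\xi,L_0r)$ and agree at $A_r(\xi)$. Then
\[
 C^{-1}\leq\frac{u(x)}{v(x)}\leq C,\qquad
 \Bigl|\frac{u(x)}{v(x)}-\frac{u(y)}{v(y)}\Bigr|
 \leq C\Bigl(\frac{|x-y|}r\Bigr)^\alpha
\]
for all $x,y\in\Om\cap B(\xi,r)$.
\end{thm}

As explained in \cite[Remark 2.12]{N}, the Harnack inequality also makes
Chen's theorem \cite[Theorem 1.1]{Chen} applicable. The two-sided
comparison therefore extends to uniform domains, for solutions with zero
boundary values in the energy sense.

\subsection{Relation to the literature}

Coarse ellipticity originates in the work of Armstrong and Kuusi \cite{AK}.
Harnack inequalities under multiscale coarse hypotheses were proved by
Armstrong, Avelin, De Filippis, Kuusi and Mingione \cite{AADKM}, and in the
range \eqref{eq:admissible} by Armstrong, Avelin, Kuusi and Turpeinen
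\cite{AAKT}. The latter estimates are the analytic input of \cite{N}. They
assume a finite coarse ratio on one cube only, and in that setting the last
inequality in \eqref{eq:admissible} is sharp
\cite[Theorems D and F]{AAKT}. Theorem~\ref{thm:harnack} shows that this
restriction disappears once the hypothesis is imposed on all cubes.

For Dirichlet forms, Barlow and Murugan \cite{BM} characterized the Harnack
inequality through Poincar\'e and cutoff energy inequalities for a suitable
doubling measure. Eriksson-Bique \cite{EB} showed that a capacity upper
bound can replace the cutoff inequality. These results guided our choice
of intermediate estimates, but we do not use them. Condition \eqref{eq:CA}
assumes no doubling and no Poincar\'e inequality, and our bounds for $H$
come from a direct argument.

Several ingredients are borrowed. Cutoffs that depend on the solution were
used by Bella and Sch\"affner \cite{BS}, and cellwise replacement of test
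functions in \cite{AAKT}. Lemma~\ref{lem:poincare} uses an $L^1$ form of
the multiscale Poincar\'e argument of \cite{AKM}. We combine De Giorgi's
iteration with Moser's logarithmic estimate \cite{Moser}. The proof of
Theorem~\ref{thm:wiener} adapts classical arguments with capacitary
potentials \cite{LSW,FJK,HKM}; the $A_2$ case is due to Fabes, Jerison and
Kenig \cite{FJK}. The passage from Theorem~\ref{thm:harnack} to
Theorem~\ref{thm:BHI} is entirely that of \cite{N}, which builds on
De Silva and Savin \cite{DSS}.

\subsection{Discussion of the proofs}

At first sight \eqref{eq:CA} does not relate different cubes. A relation
appears when a face of $P\subset Q$ lies in a face of $Q$. A function built
from the Dirichlet problem in $P$ can then be inserted in the Neumann
problem in $Q$, where its mean gradient is known from its boundary values.
This bounds $\lambda(Q)$ in terms of $\Lambda(P)$. Doubling, a Poincar\'e
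inequality and a capacity bound follow, each with a polynomial loss in $K$.

The Harnack inequalities come from a cutoff whose energy is small on a
prescribed level set. Almost every point of the level set lies in a cube
where the truncated solution has a large mean gradient. The energy of the
solution then controls $\lambda$, and hence $\Lambda$, on that cube. To
lose only one factor $K$ we must use these very cubes, although they
overlap. We handle the overlap by sampling the cubes at random and
estimating the lengths of paths that cross them.

\subsection{Organization of the paper}

Section~\ref{sec:self} derives the multiscale consequences of
\eqref{eq:CA}. Theorems~\ref{thm:harnack} and \ref{thm:classes} are proved
in Sections~\ref{sec:harnack} and \ref{sec:classes}.
Section~\ref{sec:boundary} contains the boundary results.

\section{Energy calculus and self-improvement of the coarse condition}
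\label{sec:self}

Constants in this section depend only on $n$, unless stated otherwise.

\subsection{Energy spaces and coarse matrices}

We use the following standard facts; see \cite[Section 2.2]{N} and
\cite[Section 1.4]{FOT}. Their proofs need only \eqref{eq:basic} and
$n\geq2$. Functions in $\cF_{\loc}(D)$ belong to $\Ha(Q)\subset W^{1,1}(Q)$
for $Q\Subset D$. The class $\cF_{\loc}(D)$ contains the Lipschitz
functions and is stable under Lipschitz compositions and under products of
bounded elements. For bounded $D$, the space $\Vz(D)$ embeds in
$W^{1,1}_0(D)$ and contains the Lipschitz functions that vanish on
$\partial D$. Its bounded elements belong to $\cF$, and are limits in
energy and almost everywhere of uniformly bounded functions in
$C_0^\infty(D)$. Truncation is continuous under simultaneous convergence in
energy and in measure. The weak inequalities may be tested with bounded
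nonnegative functions in $\cF_{\loc}(D)$ of compact support. If $u$ has
finite energy in $D$, they may be tested with all nonnegative elements of
$\Vz(D)$. We write $\chi(t)=\min\{1,t^+\}$.

Put $\varrho(P)=|P|/\lambda(P)$. Taking $e=\lambda(P)\fint_P\nabla f$ in the
definition of $a_{*,P}^{-1}$ gives
\begin{equation}\label{eq:meangrad}
 \Bigl|\int_P\nabla f\d x\Bigr|^2\leq\varrho(P)\,\cE_P(f),
 \qquad f\in\Ha(P).
\end{equation}
This holds on every cell and shows that $\lambda\leq\Lambda$. The choice
$\varphi=0$ and completion of the square then give
\begin{equation}\label{eq:means}
 \Bigl(\fint_U|a^{-1}|\d x\Bigr)^{-1}\leq\lambda(U)\leq\Lambda(U)
 \leq\fint_U|a|\d x.
\end{equation}
By gluing competitors, and by restricting them, we see that
\begin{equation}\label{eq:subadd}
 \Lambda(Q)\leq\frac1{n!}\sum_{T\in\cT_0(Q)}\Lambda(T),\qquad
 \lambda(Q)^{-1}\leq\frac1{n!}\sum_{T\in\cT_0(Q)}\lambda(T)^{-1}.
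\end{equation}
Near-minimizers for $e=e_1,\dots,e_n$ provide a smooth map
$\Phi_P\colon\R^n\to\R^n$, equal to the identity outside a compact subset
of $P$, such that
\begin{equation}\label{eq:Phi}
 \cE_P(\Phi_P):=\sum_{i=1}^n\cE_P(\Phi_P^i)\leq2n\Lambda(P)|P|.
\end{equation}
If $g$ is Lipschitz on $\R^n$, then $g\circ\Phi_P=g$ on $\partial P$.
Differentiating along the eigenvectors of $a(x)$ gives
\begin{equation}\label{eq:replace}
 \cE_P(g\circ\Phi_P)\leq2n\Lip(g)^2\Lambda(P)|P|.
\end{equation}

\subsection{Cubes with a common face}

We assume \eqref{eq:CA} in this subsection. A cube $P\subset Q$
\emph{stands on} a face of $Q$ if one of its faces is contained in that
face.

Any inclusion $P\subset Q$ factors as $P\subset R\subset Q$, where $P$
stands on a face of $R$ and $R$ on a face of $Q$. Indeed, let $d$ be the
least distance between corresponding faces of $P$ and $Q$. Extend $P$ by
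$d$ towards a nearest face, and by $d/2$ on both sides in each other
direction.

The next lemma is the source of all the estimates in this subsection.

\begin{lem}\label{lem:face}
If finitely many disjoint cubes $P_i$ stand on the same face of $Q$, then
$\sum_i\varrho(P_i)\leq CK\varrho(Q)$. Consequently
\begin{equation}\label{eq:lower}
 \varrho(P)\leq CK^2\varrho(Q)\qquad\text{for all cubes }P\subset Q.
\end{equation}
\end{lem}

\begin{proof}
Let $Q=(0,\ell)^n$, let the face lie in $\{x_1=0\}$, and let $z_i$ be the
center of the base of $P_i$. The function
$g_i(x)=(\ell(P_i)/2-|x-z_i|)^+$ vanishes on the other faces of $P_i$.
Define $f=\Lambda(P_i)^{-1}g_i\circ\Phi_{P_i}$ in $P_i$, and $f=0$ in the
rest of $Q$. This function is Lipschitz in $Q$ and vanishes on
$\{x_1=\ell\}$. With $X=\sum_i|P_i|/\Lambda(P_i)$, integration in $x_1$
and \eqref{eq:replace} give
\[
 \int_Q\partial_1f\d x=-c_nX,\qquad \cE_Q(f)\leq2nX.
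\]
By \eqref{eq:meangrad}, $X\leq C\varrho(Q)$, and by \eqref{eq:CA},
$\sum_i\varrho(P_i)\leq KX$. Two applications prove \eqref{eq:lower}.
\end{proof}

Summing over layers yields a Poincar\'e inequality.

\begin{lem}\label{lem:poincare}
For every cube $Q$ and every $f\in\Ha(Q)$,
\begin{equation}\label{eq:poincare}
 \int_Q|f-f_Q|\d x\leq CK\ell(Q)\bigl(\varrho(Q)\cE_Q(f)\bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $Q=(0,\ell)^n$ and $h=2^{-k}\ell$, $k\geq1$. Tile a layer
$Q\cap\{b<x_i<b+h\}$, where $0\leq b\leq\ell-h$, by cubes of side $h$. If
$b\leq\ell/2$, each tile stands on the base of one of the $2^{n-1}$ cubes
that tile $Q\cap\{b<x_i<b+\ell/2\}$. Each of these stands on a lateral face
of $Q$. If $b>\ell/2$, the same holds after a reflection. By
Lemma~\ref{lem:face}, the sum of $\varrho$ over the tiles of the layer is
at most $CK^2\varrho(Q)$.

Let $f_k$ equal $f_P$ on each dyadic subcube $P$ of side $h$. Comparing
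adjacent cubes with the same parent gives
\begin{align*}
 \|f_k-f_{k-1}\|_{L^1(Q)}
 &\leq C\sum_{i=1}^n\sum_P|P|\,|f_{P+he_i}-f_P|\\
 &\leq C\sum_{i=1}^n\int_0^h\sum_P
       \Bigl|\int_{P+te_i}\partial_if\d x\Bigr|\d t,
\end{align*}
where $P$ ranges over the dyadic cubes of side $h$ with
$P,P+he_i\subset Q$. For fixed $i$ and $t$, the cubes $P+te_i$ are disjoint
and tile fewer than $2^k$ layers. By \eqref{eq:meangrad} and
Cauchy--Schwarz, the last expression is at most
$Ch(2^kK^2\varrho(Q)\cE_Q(f))^{1/2}$. Now sum over $k$.
\end{proof}

We can now prove the inequality opposite to \eqref{eq:lower}.

\begin{lem}\label{lem:upper}
If $P$ stands on a face of $Q$, then $\lambda(P)|P|\leq CK^2\Lambda(Q)|Q|$.
\end{lem}

\begin{proof}
Let $P=(0,h)^n$, with its base in $\partial Q\cap\{x_1=0\}$. The second
component $f$ of $\Phi_Q$ equals $x_2$ on this base. For $h/4<t<h/2$,
consider the cubes $(0,t)^n$ and $(0,t)^n+(h/2)e_2$. The means of $f$ on
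their bases differ by $h/2$. Put $Y=h^{1-n}(\varrho(P)\cE_P(f))^{1/2}$. In
each of the two cubes, \eqref{eq:meangrad} and Lemma~\ref{lem:face} show
that the means on the top and on the base differ by at most $C\sqrt K\,Y$.
Hence
\[
 h/2\leq C\sqrt K\,Y+Ch^{1-n}\int_{P\cap\{x_1=t\}}|f-f_P|\d S.
\]
Averaging in $t$ and using \eqref{eq:poincare} gives $h\leq CKY$, that is,
$\lambda(P)|P|\leq CK^2\cE_P(f)$. Apply \eqref{eq:Phi} in $Q$.
\end{proof}

\subsection{Capacity bounds}

The following proposition puts both hypotheses into the form used in
Section~\ref{sec:harnack}.

\begin{prop}\label{prop:star}
Under \eqref{eq:CA},
\begin{equation}\label{eq:star}
 \cc(Q)\,\ell(Q)^{2-n}\leq\Gamma\Bigl(\frac{\ell(Q)}{\ell(P)}\Bigr)^N
 \lambda(P)\qquad\text{for all cubes }P\subset Q,
\end{equation}
with $\Gamma=CK^6$ and $N=n$. If \eqref{eq:UC} holds for any tuple, then
\eqref{eq:CA} and \eqref{eq:star} hold with $K=\Gamma=C(n,s,t)\Theta$ and
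$N=n+2t$.
\end{prop}

\begin{proof}
Write $\ell=\ell(Q)$. Choose $g$ equal to one on $(5/4)Q$ and to zero
outside $(7/4)Q$, with $\Lip(g)\leq C/\ell$.

Tile $2Q\setminus Q$ by cubes $P'$ of side $\ell/2$. Each stands on a face
of $2Q$, so $\Lambda(P')\leq CK^4\lambda(2Q)$ by Lemma~\ref{lem:upper}.
Replace $g$ by $g\circ\Phi_{P'}$ in each tile, and call the result
$\widetilde g$. Then $\chi(3\widetilde g-1)\in\cA(\overline Q,2Q)$, and
\eqref{eq:replace} gives $\cc(Q)\leq CK^4\lambda(2Q)\ell^{n-2}$. Now apply
\eqref{eq:lower} to $P\subset2Q$.

Assume \eqref{eq:UC}, and allow constants to depend on $s,t$. If $P'$ is a
triadic subcube of generation $k$ of a cube $R$, then \eqref{eq:subadd} and
the $k$th terms of the two defining series give
\begin{equation}\label{eq:oneterm}
 \Lambda(P')\leq C3^{k(n+2s)}\Lambda_{s,1,p}(R),\qquad
 \lambda(P')^{-1}\leq C3^{k(n+2t)}\lambda_{t,1,q}(R)^{-1}.
\end{equation}
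The case $k=0$ proves \eqref{eq:CA}. Given $P\subset Q$, take $R=3^kP$ with
$3\ell\leq\ell(R)<9\ell$, so that $2Q\subset R$. Replace $g$ as before in
those triadic subcubes of $R$ of generation four on which it is not
constant. Their sides are less than $\ell/9$, so they lie in
$2Q\setminus Q$. Thus $\cc(Q)\leq C\Lambda_{s,1,p}(R)\ell^{n-2}$. Since $P$
is a triadic subcube of $R$ of generation $k$, the second inequality in
\eqref{eq:oneterm} and \eqref{eq:UC} for $R$ prove \eqref{eq:star}.
\end{proof}

We record three consequences of \eqref{eq:CA}, with constants depending on
$n$ and $K$. First, by \eqref{eq:lower} and two applications of
Lemma~\ref{lem:upper}, the numbers $\lambda$ and $\Lambda$ are comparable
on nested cubes of comparable size. Second, \eqref{eq:star} and
\eqref{eq:poincare} on $4Q$ give
\begin{equation}\label{eq:capcomp}
 \cc(Q)\asymp\Lambda(Q)\ell(Q)^{n-2}.
\end{equation}
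Third, \eqref{eq:poincare} on $2Q$ gives
\begin{equation}\label{eq:caplower}
 \cE(g)\geq c\mu^2\cc(Q)\quad
 \text{if $g\in\Vz(Q)$ equals the constant $\mu$ on }(1/4)Q.
\end{equation}

\section{Local boundedness and Harnack inequalities}\label{sec:harnack}

Throughout this section we assume \eqref{eq:CA} and \eqref{eq:star}, with
$\Gamma\geq K$. Constants depend only on $n$ and $N$. The tuple plays no
further role here, and we use $s,t$ for levels and times.

After a change of scale and multiplication of $a$ by a constant, we may
take $Q=Q(0,1)$ and $\cc(Q)=1$. Radii satisfy $1/2\leq\rho<\tau\leq1$, and
$d=\tau-\rho$. A \emph{cutoff} for $(\rho,\tau)$ is a Lipschitz function
$0\leq\eta\leq1$ that equals one on $\rho Q$ and has compact support in
$\tau Q$.

Let $R\subset Q'$ be arbitrary cubes, and let $P,P'\subset R$ be cubes of
equal size. Slide $P$ to $P'$ along a segment, applying
\eqref{eq:meangrad} and \eqref{eq:star} to each translate. This gives
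\begin{equation}\label{eq:slide}
 \cc(Q')\,|f_P-f_{P'}|^2
 \leq n\Gamma\Bigl(\frac{\ell(Q')}{\ell(P)}\Bigr)^{N+n}\cE_R(f),
 \qquad f\in\Ha(R).
\end{equation}

\subsection{Cutoffs adapted to a level set}

In the next lemma, $m$ is the number of scales on which we use
\eqref{eq:CA} directly. The case $m=0$ suffices for all our results except
Theorem~\ref{thm:harnack}(i). In that case Step 2 of the proof is absent
and the family $\cP$ is empty.

\begin{lem}\label{lem:cut}
Let $f\in\Ha(\tau Q)$, $0\leq f\leq1$, and $0<\delta\leq d/100$. Suppose
that $f_P\leq3/4$ for every cube $P\subset\tau Q$ of side $\delta$. For
every integer $m\geq0$ there is a cutoff $\eta$ for $(\rho,\tau)$ with
\begin{equation}\label{eq:cut}
 \cE_{\{f=1\}}(\eta)\leq C\frac{\delta^2}{d^2}
 \Bigl(4^{-m}\Gamma+Km^{8n+8}\log^4\frac1\delta\Bigr)\cE_{\tau Q}(f).
\end{equation}
\end{lem}

\begin{proof}
Put $E=\cE_{\tau Q}(f)$. If $E=0$, the set $\{f=1\}$ is null, so assume
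$E>0$. Let $R=\{|x|_\infty\leq\rho/2+d/4\}$, $r_k=2^{-k}\delta$ and
$A_k(x)=f_{Q(x,r_k)}$. Set $\theta_k=\theta=1/(8m)$ for $1\leq k\leq m$,
and $\theta_k=2^{-(k-m)/2}/20$ for $k>m$. Define the compact sets
\[
 X_k=\{x\in R:|A_k(x)-A_{k-1}(x)|\geq\theta_k\}.
\]
Since $\sum_k\theta_k<1/4$ and $A_0\leq3/4$ on $R$, they cover almost all
of $R\cap\{f=1\}$. Choose $m'>m$ so large that $X=X_1\cup\dots\cup X_{m'}$
satisfies
\begin{equation}\label{eq:remainder}
 \int_{(R\cap\{f=1\})\setminus X}\tr a\d x\leq4^{-m}\delta^2E.
\end{equation}
The cutoff will be a distance function for a field of seminorms
$\nu(x,\zeta)$. For such a field put
\[
 \|\nu\|^2=\int\sup_{|\zeta|\leq1}\nu\bigl(x,a(x)^{1/2}\zeta\bigr)^2\d x,
 \qquad \int_\gamma\nu=\int_0^1\nu(\gamma,\gamma')\d t,
\]
where $\gamma\colon[0,1]\to\R^n$ is a polygonal path.

\smallskip\noindent\emph{Step 1: the scales $m<k\leq m'$.}
Choose a maximal subset of $X_k$ that is $r_k$-separated for
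$|\cdot|_\infty$. The cubes of side $r_{k-1}$ centered at its points form a
cover $\cS_k$ of $X_k$, and their doubles have bounded overlap. For
$P\in\cS_k$, compare the central cube of side $r_k$ with the $2^n$ dyadic
children of $P$. By \eqref{eq:slide}, with $P$ as both outer cubes,
$\theta_k^2\cc(P)\leq C\Gamma\cE_P(f)$. Take
$\psi_P\in\cA(\overline P,2P)$ with $\cE(\psi_P)\leq2\cc(P)$. By
mollification it can be chosen smooth. Then
\begin{equation}\label{eq:small}
 \nu_k(x,\zeta):=\sum_{P\in\cS_k}\ell(P)|\nabla\psi_P(x)\cdot\zeta|,
 \qquad\|\nu_k\|^2\leq Cr_k^2\theta_k^{-2}\Gamma E.
\end{equation}

\smallskip\noindent\emph{Step 2: the scales $1\leq k\leq m$.}
The function $A_k$ is $C^1$, with
$\nabla A_k(z)=\fint_{Q(z,r_k)}\nabla f$. Also $|\partial_iA_k|\leq1/r_k$,
because $0\leq f\leq1$. Let $Z_k$ be the compact set of points $z$ within
$|\cdot|_\infty$-distance $\delta$ of $R$ at which
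$r_k|\nabla A_k(z)|\geq c_0\theta$. If $c_0=c_0(n)$ is small, then
\begin{equation}\label{eq:active}
 \bigl|Z_k\cap Q\bigl(x,(1-\tfrac\theta{2n})r_k\bigr)\bigr|
 \geq c\theta^{2n}r_k^n,\qquad x\in X_k.
\end{equation}
Indeed, $A_{k-1}(x)$ is the mean of the values of $A_k$ at the vertices of
$Q(x,r_k)$. Hence $A_k$ oscillates by at least $3\theta/4$ on the smaller
cube in \eqref{eq:active}. If $Z_k$ occupies the fraction $\sigma$ of that
cube, Morrey's inequality with exponent $2n$ gives
$3\theta/4\leq Cc_0\theta+C\sigma^{1/(2n)}$. This proves \eqref{eq:active}.

For $P=Q(z,r_k)$ with $z\in Z_k$, we obtain from \eqref{eq:Phi},
\eqref{eq:CA} and \eqref{eq:meangrad} that
\[
 \cE_P(\Phi_P)<3nK(c_0\theta)^{-2}r_k^2\,\cE_P(f).
\]
Both sides vary continuously when $P$ and $\Phi_P-\mathrm{id}$ are
translated together. By compactness we may therefore choose the maps
$\Phi_P$ among the translates of finitely many maps, in a Borel way,
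keeping this inequality. Let $\pi_k$ be the image of $r_k^{-n}\d z$ on
$Z_k$ under $z\mapsto Q(z,r_k)$. Since $\pi_k\{P:x\in P\}\leq1$ for every
$x$, Cauchy--Schwarz gives
\begin{equation}\label{eq:large}
 \nu_k(x,\zeta):=\int\mathbf 1_P(x)|D\Phi_P(x)\zeta|\d\pi_k(P),
 \qquad\|\nu_k\|^2\leq Cr_k^2\theta^{-2}KE.
\end{equation}

Put $\pi=\pi_1+\dots+\pi_m$ and $b=C_1m^{2n+1}\log(1/\delta)$. Let $\cP$ be
a Poisson process of cubes with finite intensity $b\pi$. If $C_1$ is large,
then
\begin{equation}\label{eq:cover}
 \cP\text{ covers }X_1\cup\dots\cup X_m
 \text{ with probability at least }1/2.
\end{equation}
To see this, take a maximal $\theta r_k/(4n)$-separated subset of each
$X_k$. Altogether these have at most $m(Cm2^m/\delta)^n$ points. It
suffices that, for each such point $x\in X_k$, the process contain a cube
of side $r_k$ centered in the set in \eqref{eq:active}. For one point this
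fails with probability at most $\exp(-cb\theta^{2n})$, and a union bound
applies.

\smallskip\noindent\emph{Step 3: lengths of crossing paths.}
Define
\[
 \nu'(x,\zeta)=\mathbf 1_{\R^n\setminus X}(x)|\zeta|
    +\sum_{k=m+1}^{m'}\nu_k(x,\zeta),\qquad
 \nu=\nu'+mb^2\sum_{k=1}^m\nu_k.
\]
We claim that every polygonal path $\gamma$ from $\rho Q$ to
$\R^n\setminus R$ satisfies
\begin{equation}\label{eq:length}
 \int_\gamma\nu\geq c_2d.
\end{equation}

Discard the cubes of $\cP$ that contain an endpoint of $\gamma$. An
\emph{excursion} of a remaining cube $P$ is a component $(s,t)$ of
$\gamma^{-1}(P)$. There are finitely many excursions. Since $\Phi_P$ fixes
$\partial P$,
\begin{equation}\label{eq:chords}
 \sum_{\text{excursions of }P}|\gamma(t)-\gamma(s)|
 \leq D(P):=\int_0^1\mathbf 1_P(\gamma)|D\Phi_P(\gamma)\gamma'|\d t.
\end{equation}
Call a remaining cube \emph{bad} if it contains exactly one of
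$\gamma(s),\gamma(t)$ for some excursion $(s,t)$ of another remaining cube.
Otherwise call it \emph{good}.

Any two excursions of good cubes are nested or disjoint. If not, take
excursions $(s,t)$ and $(s',t')$ of good cubes $P$ and $P'$ with
$s<s'<t<t'$ and with $s$ minimal. Then $\gamma(t)\in P'$. As $P'$ is good,
also $\gamma(s)\in P'$. Thus $s$ lies in an excursion $(s'',t'')$ of $P'$,
and $s''<s<t''\leq s'<t$. This contradicts the minimality of $s$.

We may therefore replace $\gamma$ by its chord on each maximal excursion of
a good cube. Suppose that the covering in \eqref{eq:cover} occurs. Every
point of the new path that is not on a chord is a point of $\gamma$ in no
good cube. Such a point lies outside $X$, or in a cube of some $\cS_k$, or
in a discarded or bad cube. If $\gamma$ meets $P\in\cS_k$, then $\psi_P$
takes both values zero and one on $\gamma$. Hence the sides of these cubes
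and the length of $\gamma$ outside $X$ add up to at most $\int_\gamma\nu'$.
The discarded cubes lie within $|\cdot|_\infty$-distance $\delta$ of the
endpoints. Along the new path, $|x|_\infty$ covers an interval of length
$d/4$. Consequently
\begin{equation}\label{eq:project}
 \frac d4\leq4\delta+\int_\gamma\nu'+\sum_{P\in\cP}D(P)
 +\sum_{P\text{ bad}}\ell(P).
\end{equation}

The cubes containing exactly one of two given points $y,y'$ have
$\pi_k$-measure at most $2n|y-y'|/r_k$. Ordered pairs of distinct cubes of
$\cP$ have intensity $b^2\pi\otimes\pi$. By \eqref{eq:chords}, the two sums
in \eqref{eq:project} therefore have total expectation at most
\[
 (b+2nmb^2)\int D\d\pi=(b+2nmb^2)\sum_{k=1}^m\int_\gamma\nu_k.
\]
Since $4\delta\leq d/8$ and \eqref{eq:project} holds with probability at
least $1/2$, this proves \eqref{eq:length}.

\smallskip\noindent\emph{Step 4: the cutoff.}
Let $\eta(x)=\min\{1,(c_2d)^{-1}\inf_\gamma\int_\gamma\nu\}$, the infimum
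being over polygonal paths from $x$ to $\R^n\setminus R$. The field $\nu$
is bounded and Borel, so $\eta$ is Lipschitz. It is a cutoff by
\eqref{eq:length}. Differentiation along lines in a countable dense set of
directions shows that
$|\nabla\eta(x)\cdot\zeta|\leq(c_2d)^{-1}\nu(x,\zeta)$ for almost every $x$
and all $\zeta$. By \eqref{eq:remainder}, \eqref{eq:small} and
\eqref{eq:large},
\begin{align*}
 c_2d\,\cE_{\{f=1\}}(\eta)^{1/2}
 &\leq2^{-m}\delta\sqrt E+\sum_{k=m+1}^{m'}\|\nu_k\|
     +mb^2\sum_{k=1}^m\|\nu_k\|\\
 &\leq C\delta\bigl(2^{-m}\sqrt\Gamma+m^2b^2\sqrt K\bigr)\sqrt E.
\end{align*}
This is \eqref{eq:cut}.
\end{proof}

For functions of small energy, \eqref{eq:slide} supplies the hypothesis on
the means. From now on let $\alpha=1/(N+n)$.

\begin{cor}\label{cor:cut}
Let $f\in\Ha(\tau Q)$, $0\leq f\leq1$, vanish on at least half of $(1/2)Q$,
and let $\Gamma\cE_{\tau Q}(f)\leq Y$. Then
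\begin{equation}\label{eq:measure}
 |\{f=1\}\cap\tau Q|\leq C\Gamma\sqrt Y.
\end{equation}
If $Y^\alpha\leq c_1d$, for a small constant $c_1$, there is a cutoff for
$(\rho,\tau)$ with
\begin{equation}\label{eq:cut0}
 \cE_{\{f=1\}}(\eta)\leq Cd^{-2}Y^{1+2\alpha}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:star}, $\varrho(\tau Q)\leq C\Gamma$, so \eqref{eq:measure}
follows from \eqref{eq:poincare}. For \eqref{eq:cut0} we may assume $Y>0$.
Let $\delta$ be a power of two with
$(16nY)^\alpha\leq\delta<2(16nY)^\alpha$. Then $\delta\leq d/100$. One of
the cubes of side $\delta$ that tile $(1/2)Q$ has mean at most $1/2$. By
\eqref{eq:slide}, all cubes of side $\delta$ in $\tau Q$ have mean at most
$3/4$. Apply Lemma~\ref{lem:cut} with $m=0$.
\end{proof}

\subsection{Subsolutions}

The corollary gives a supremum bound that is polynomial in $\Gamma$.

\begin{lem}\label{lem:sup}
Let $u$ be a subsolution in $2Q$ with $u\leq0$ on at least half of
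$(1/2)Q$. Then
\begin{equation}\label{eq:sup}
 \esssup_{\rho Q}u\leq C(\Gamma/d)^{1/\alpha}\cE_{\tau Q}(u^+)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $I(t,\rho)=\cE_{\rho Q\cap\{u>t\}}(u)$. Fix $t\geq0$ and $s>0$, and
put $I=I(t,\tau)$. We claim that
\begin{equation}\label{eq:DG}
 I(t+s,\rho)\leq Cd^{-1}\Gamma^{1/2}(\Gamma I/s^2)^\alpha I.
\end{equation}
This is trivial unless $(\Gamma I/s^2)^\alpha\leq c_1d$. In that case let
$s_i=2^is$ for $i\geq0$, and put
\[
 f_i=\chi\bigl((u-t)/s_i\bigr),\qquad g_i=\chi\bigl((u-t-s_i)/s_i\bigr).
\]
Let $\eta_i$ be the cutoff of Corollary~\ref{cor:cut} for $f_i$, with
$Y=\Gamma I/s_i^2$. Test with $\eta_ig_i$. Since $f_i=1$ wherever $g_i>0$,
\[
 s_i^{-1}\cE_{\rho Q\cap\{s_i<u-t<2s_i\}}(u)
 \leq I^{1/2}\cE_{\{f_i=1\}}(\eta_i)^{1/2}
 \leq Cd^{-1}I^{1/2}(\Gamma I/s_i^2)^{1/2+\alpha}.
\]
Multiplying by $s_i$ and summing proves \eqref{eq:DG}.

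For $S>0$, the numbers $I_j=I((1-2^{-j})S,\rho+2^{-j}d)$ now satisfy
\[
 I_{j+1}\leq C8^jd^{-1}\Gamma^{3/2}S^{-2\alpha}I_j^{1+\alpha}.
\]
If $S$ exceeds the right side of \eqref{eq:sup}, induction gives
$I_j\leq8^{-j/\alpha}I_0$. Then $(u-S)^+$ is constant on $\rho Q$. It
vanishes on a set of positive measure, so it is zero.
\end{proof}

\subsection{The energy of the logarithm}

Let $u$ be a supersolution in $2Q$ that is bounded below by a positive
constant, and put $v=\log u$. Multiplying $u$ by a constant, assume that
zero is a median of $v$ on $(1/2)Q$. Testing with $\varphi/u$ shows that
$-v$ is a subsolution. Testing with $g^2/u$ gives
\begin{equation}\label{eq:hardy}
 \int g^2a\nabla v\cdot\nabla v\d x\leq4\cE(g)
\end{equation}
for bounded $g\in\cF$ with compact support in $2Q$. In particular
$\cE_Q(v)\leq4$.

Let $z$ be a $1$-Lipschitz function of $v$, and write
$I_z(t,\rho)=\cE_{\rho Q\cap\{z>t\}}(v)$. For $s>0$ put $f=\chi((z-t)/s)$.
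If $\eta$ is any cutoff for $(\rho,\tau)$, then \eqref{eq:hardy} with
$g=\eta\,\chi((z-t-s)/s)$ gives the first of the inequalities
\begin{equation}\label{eq:step}
 \begin{aligned}
 I_z(t+2s,\rho)&\leq8s^{-2}I_z(t,\tau)+8\cE_{\{f=1\}}(\eta),\\
 \cE_{\tau Q}(f)&\leq s^{-2}I_z(t,\tau).
 \end{aligned}
\end{equation}
The second is the chain rule. Iteration yields exponential decay in the
level.

\begin{lem}\label{lem:tail}
Let $z=v$ or $z=-v$. Suppose that $I_z(t_0,7/8)\leq\varepsilon$, where
$t_0\geq0$ and $0<\varepsilon\leq4$, and put
$\Sigma=\Gamma^{1/2}\varepsilon^{\alpha/(1+2\alpha)}$. Then, with
$T=t_0+C\Sigma$,
\begin{equation}\label{eq:tail}
 I_z(T+t,3/4)\leq8e^{-t/18},\qquad t\geq0.
\end{equation}
\end{lem}

\begin{proof}
For a large constant $M$ set
\[
 s_j=6+\frac{M\Sigma}{(j+1)^2},\quad d_j=\frac1{16(j+1)^2},\quad
 t_{j+1}=t_j+2s_j,\quad\rho_{j+1}=\rho_j-d_j,
\]
with $\rho_0=7/8$. Then $\rho_j>3/4$ and $t_j\leq t_0+4M\Sigma+12j$. We
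show by induction that $I_z(t_j,\rho_j)\leq2^{-j}\varepsilon$. If this
holds for $j$, the function $f$ in \eqref{eq:step} satisfies the hypotheses
of Corollary~\ref{cor:cut} with
\[
 Y=M^{-2}(j+1)^42^{-j}\varepsilon^{1/(1+2\alpha)}.
\]
If $M$ is large, independently of $j$, then $Y^\alpha\leq c_1d_j$, and
\eqref{eq:cut0} gives
\[
 8\cE_{\{f=1\}}(\eta)\leq CM^{-2}(j+1)^{16}2^{-2\alpha j}\,2^{-j}\varepsilon
 \leq\tfrac14\,2^{-j}\varepsilon.
\]
Since $8s_j^{-2}\leq1/4$, the induction closes. Taking
$j=\lfloor t/12\rfloor$ proves \eqref{eq:tail}.
\end{proof}

The choice $t_0=0$, $\varepsilon=4$ is always possible and gives
$T=C\sqrt\Gamma$. The next lemma uses the full strength of
Lemma~\ref{lem:cut} to do better when only \eqref{eq:CA} is known.

\begin{lem}\label{lem:start}
Let $\Gamma=CK^6$, $N=n$ and $L=\log(eK)$. Then \eqref{eq:tail} holds for
$z=\pm v$ with some $T\leq C\sqrt KL^C$.
\end{lem}

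\begin{proof}
Let $J=\lceil C_2L\rceil$, with $C_2$ large, and put $d=1/(16J)$ and
$\delta=d/100$. Let $m$ be the least integer with $4^m\geq\Gamma$, so that
$m\leq CL$. If $|\{z>t\}\cap\tau Q|\leq\delta^n/2$, then
Lemma~\ref{lem:cut} applies to the function $f$ in \eqref{eq:step}. It
gives $I_z(t+2s,\tau-d)\leq CKJ^Cs^{-2}I_z(t,\tau)$. Fix
$s\leq C\sqrt KJ^C$ so that this factor is $1/2$. After $J$ steps we
obtain, for every $1$-Lipschitz function $z$ of $v$ and
$\tau\in\{1,15/16\}$,
\begin{equation}\label{eq:band}
 |\{z>0\}\cap\tau Q|\leq\delta^n/2
 \quad\Longrightarrow\quad I_z(2Js,\tau-1/16)\leq4\cdot2^{-J}.
\end{equation}

Let $y=v$ or $y=-v$, and let $S=2Js+1$. Among $\lceil2\delta^{-n}\rceil$
consecutive intervals of length $2S$ starting at zero, there is one, with
midpoint $t_*$, for which $|\{|y-t_*|<S\}\cap Q|\leq\delta^n/2$. Apply
\eqref{eq:band} with $z=S-|y-t_*|$ and $\tau=1$. It shows that
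$\chi(y-t_*)$ has energy at most $4\cdot2^{-J}$ in $(15/16)Q$. By
\eqref{eq:measure},
\[
 |\{y>t_*+1\}\cap(15/16)Q|\leq C\Gamma^{3/2}2^{-J/2}\leq\delta^n/2
\]
if $C_2$ is large. Apply \eqref{eq:band} again, with $z=y-t_*-1$ and
$\tau=15/16$. This gives $I_y(t_*+S,7/8)\leq4\cdot2^{-J}$. Now use
Lemma~\ref{lem:tail} with $t_0=t_*+S\leq C\sqrt KL^C$ and
$\varepsilon=4\cdot2^{-J}$. For large $C_2$ we have $\Sigma\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:harnack}}

Local boundedness follows from Proposition~\ref{prop:star} and
Lemma~\ref{lem:sup}, after subtraction of a median.

Let $u$ and $v$ be as in the preceding subsection. Estimate
\eqref{eq:tail} holds for $z=\pm v$, with $T=C\sqrt K(\log(eK))^C$ in case
(i) and $T=C\sqrt\Theta$ in case (ii). In both cases we may assume
$T\geq\log(e\Gamma)$. Apply Lemma~\ref{lem:sup} to $-v-T-t$ with
$t=36T/\alpha$. This gives
\begin{equation}\label{eq:inf}
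 \esssup_{(1/2)Q}(-v)\leq T+t+C\Gamma^{1/\alpha}e^{-t/36}\leq CT.
\end{equation}
For every $t\geq0$, \eqref{eq:measure} applied to $\chi(v-T-t)$ gives
\[
 |\{v>T+t+1\}\cap(1/2)Q|\leq C\Gamma^{3/2}e^{-t/36}.
\]
Hence $\int_{(1/2)Q}u^{1/40}\d x\leq e^{CT}$.

Suppose now that $u$ is a solution. Let $k\geq C_3T$ be an integer, and
suppose that $v\leq k$ on $\tau Q$, where $1/2+k^{-2}\leq\tau\leq3/4$. The
energy of $(u-e^{k-2})^+$ in $\tau Q$ is at most $e^{2k}I_v(k-2,3/4)$. By
Lemma~\ref{lem:sup} and \eqref{eq:tail},
\[
 u\leq e^{k-2}+C(\Gamma k^2)^{1/\alpha}e^ke^{-(k-T)/36}\leq e^{k-1}
 \quad\text{on }(\tau-k^{-2})Q,
\]
if $C_3$ is large. The function $v$ is bounded above on $(3/4)Q$, and
$\sum_{k\geq C_3T}k^{-2}\leq1/4$. Downward induction on $k$ therefore gives
$v\leq C_3T$ on $(1/2)Q$.

Combine these upper bounds with \eqref{eq:inf}. For a nonnegative
supersolution $u$, apply them to $u+\epsilon$ and let
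$\epsilon\downarrow0$. We conclude that, whenever $4P$ lies in the domain
of $u$,
\[
 \Bigl(\fint_Pu^{1/40}\d x\Bigr)^{40}\leq e^{CT}\essinf_Pu.
\]
For solutions the left side may be replaced by $\esssup_Pu$. If two such
cubes of equal size share half their volume, the infima of $u$ on them are
comparable within a factor $e^{CT}$. Cover $(5/8)Q$ by a bounded number of
cubes of side $\ell(Q)/20$, connected by such overlaps. This proves
\eqref{eq:WH} and \eqref{eq:H} with $H=e^{CT}$.\qed

\section{Uniform coarse ellipticity and \texorpdfstring{$A_2$}{A2} weighted
ellipticity}\label{sec:classes}

In this section we prove Theorem~\ref{thm:classes}. Assertion (i) follows
from \eqref{eq:means} and Proposition~\ref{prop:star}.

\subsection{The exact range of inclusion}

Let $a$ be comparable to $w\Id$ with $w\in A_2$. By the reverse H\"older
inequality \cite[Chapter V]{Stein}, there is $\epsilon>0$ such that
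$w_T\leq C3^{kn(1-\epsilon)}w_Q$ for $T\in\cT_k(Q)$. The mean of the numbers
$w_T$ is $w_Q$. Thus \eqref{eq:means} gives
\[
 \Bigl(\frac1{\#\cT_k(Q)}\sum_{T\in\cT_k(Q)}\Lambda(T)^p\Bigr)^{1/p}
 \leq C3^{kn(1-\epsilon)(1-1/p)}w_Q.
\]
If $2s\geq n(1-1/p)$, the defining series converges and
$\Lambda_{s,1,p}(Q)\leq Cw_Q$. Likewise
$\lambda_{t,1,q}(Q)^{-1}\leq C(w^{-1})_Q$ if $2t\geq n(1-1/q)$. Hence
\eqref{eq:range} implies \eqref{eq:UC}.

For the converse we use power weights, as in \cite{N}. If
$\beta=2s+n/p<n$, then $|x|^{-\beta}\in A_2$. For $a=|x|^{-\beta}\Id$ and
$Q=(0,1)^n$, a simplex $T\in\cT_k(Q)$ with a vertex at the origin has
$\Lambda(T)\geq c3^{k\beta}$, by \eqref{eq:means}. Every term of the series
for $\Lambda_{s,1,p}(Q)^{1/2}$ is then at least
$c3^{k(\beta-2s-n/p)/2}=c$, so the series diverges. If $\beta=2t+n/q<n$,
the weight $|x|^\beta$ makes the other series diverge in the same way. This
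proves (ii).

\subsection{One weight for all parameters}

Write $\Lambda_w,\lambda_w$ for the quantities attached to $w\Id$. We use
the following facts about $H$-convergence of uniformly elliptic symmetric
coefficients \cite[Chapters 1 and 5]{JKO}. It is local and is implied by
$L^1$ convergence. Rapidly oscillating periodic coefficients $H$-converge
to their homogenized matrix. Dirichlet and Neumann energies, and hence the
two coarse matrices of a fixed cell, converge along $H$-convergent
sequences.

Fix $\delta\in(0,1)$ with $e^{8\delta}\leq1+\varepsilon$, and divide
$(0,1)^n$ into $5^n$ equal cubes. Let $\phi$ be the periodic function equal
to $e^\delta$ on the central cube, to $e^{-\delta'}$ on its $3^n-1$
neighbors, and to one on the other cubes. By symmetry its homogenized
matrix is scalar. This scalar depends continuously on $\delta'$ and lies
between the harmonic and arithmetic means of $\phi$. It is therefore larger
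than one for $\delta'=0$ and smaller than one for $\delta'=\delta$. Fix
$\delta'\in(0,\delta)$ for which it equals one.

The following lemma describes two perturbations that cells above a fixed
size hardly detect.

\begin{lem}\label{lem:stable}
Let $w,w^{-1}$ be positive and bounded, with $w=1$ outside a compact set.
Suppose that the weights $w^{(k)}$ satisfy one of the following conditions.
\begin{enumerate}
\item $w^{(k)}(x)=w(x)\phi(5^kx)$ on a fixed cube where $w$ is constant,
and $w^{(k)}=w$ elsewhere.
\item $w^{(k)}-w\to0$ and $1/w^{(k)}-1/w\to0$ in $L^1(\R^n)$.
\end{enumerate}
Let $r,\sigma>0$. Then, for all large $k$ and all cells $U$ of side at
least $r$,
\begin{equation}\label{eq:stable}
 \Lambda_{w^{(k)}}(U)\leq e^\sigma\Lambda_w(U),\qquad
 \lambda_{w^{(k)}}(U)\geq e^{-\sigma}\lambda_w(U).
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq:stable} fails on cells $U_k$ along a subsequence. We
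may assume that they are images of one cell $U$ under translations and
dilations, whose parameters either converge or tend to infinity in norm.
The pullbacks of $w$ to $U$ converge in $L^1$ to a weight $\bar w$ that is
bounded above and below. Thus $\Lambda_w(U_k)\to\Lambda_{\bar w}(U)$ and
$\lambda_w(U_k)\to\lambda_{\bar w}(U)$.

In case (i), the pullbacks of $w^{(k)}$ also $H$-converge to $\bar w$,
which is a contradiction. In case (ii), these pullbacks and their
reciprocals converge in $L^1(U)$ to $\bar w$ and $1/\bar w$. For any
coefficient $a=\omega\Id$ we have
\[
 a_Ue\cdot e\leq\fint_U\omega|e+\nabla\varphi|^2\d x,\qquad
 a_{*,U}^{-1}e\cdot e\leq\fint_U\omega^{-1}|e+G|^2\d x
\]
for all $\varphi\in C_0^\infty(U)$ and all divergence-free
$G\in C_0^\infty(U;\R^n)$. For $\omega=\bar w$, taking infima gives
equality in both; the second equality follows from the Helmholtz
decomposition in $L^2(U)$. Fixing nearly optimal $\varphi$ and $G$, we get
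$\limsup\Lambda_{w^{(k)}}(U_k)\leq\Lambda_{\bar w}(U)$ and
$\liminf\lambda_{w^{(k)}}(U_k)\geq\lambda_{\bar w}(U)$. This is again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(iii)]
Regard $\log\phi$ as a random variable on $(0,1)^n$. By the central limit
theorem there are integers $N_m$ such that a sum of $N_m$ independent
copies lies in any given interval of length $2m$ with probability at most
$1/4$. Let $(G_m)$ list the cubes with rational vertices, each infinitely
often.

We construct weights $w_j$ and integers $k_j$ in stages, starting from
$w_0=1$ and $k_0=0$. Put $r_j=5^{-k_j-1}$. At stage $m$, choose a $5$-adic
cube $B_m\subset G_m$ on which the current weight is constant. Then perform
$N_m$ steps of the form
\[
 w_j=w_{j-1}g_j,\qquad g_j(x)=\phi(5^{k_j}x)\text{ in }B_m,\qquad
 g_j=1\text{ outside }B_m.
\]
Here $k_j\geq k_{j-1}+j$ and $5^{-k_j}\leq\ell(B_m)$. By
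Lemma~\ref{lem:stable}(i), we can also take $k_j$ so large that
\eqref{eq:stable} holds for $w_j$ relative to $w_{j-1}$, with $r=r_{j-1}$
and $\sigma=2^{-j}\delta$.

The weights of stage $m$ and their reciprocals have bounds that are known
before $B_m$ is chosen. We can therefore let $|B_m|$ decrease so fast that
three conditions hold. First, $\sum_{m'>m}|B_{m'}|\leq|B_m|/4$. Second,
$w_j-1$ and $1/w_j-1$ converge in $L^1$ to $w-1$ and $1/w-1$, for a weight
$w$. Third, if $J$ is the last index of a stage, then \eqref{eq:stable}
holds for $w$ relative to $w_J$, with $r=r_J$ and $\sigma=\delta$. The
third condition uses Lemma~\ref{lem:stable}(ii), and the second gives
\eqref{eq:basic}.

The factors of stage $m$ depend on different base five digits, so they are
independent on $B_m$. Later stages affect at most a quarter of $B_m$. Thus,
for every constant $c$, we have $|\log w-c|>m$ on at least half of $B_m$.
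Every cube contains infinitely many $B_m$, so $\log w$ is in BMO on no
cube.

It remains to estimate the coarse quantities. The jumps of $w_{j-1}$ lie on
the grid of mesh $5^{-k_j}$, and $g_j=1$ within distance $r_j$ of this
grid. On a cube of side at most $r_j$, therefore, either $w_{j-1}$ is
constant or $g_j=1$. By induction, $\log w_j$ oscillates by at most
$2\delta$ on such a cube. For a cell $U$, let $j(U)$ be the least $j\geq0$
such that $r_j$ does not exceed the side of $U$. The comparisons above and
\eqref{eq:means} give
\begin{equation}\label{eq:cells}
 e^{-2\delta}\essinf_Uw_{j(U)}\leq\lambda_w(U)\leq\Lambda_w(U)
 \leq e^{2\delta}\esssup_Uw_{j(U)}.
\end{equation}
Fix a cube $Q$ and let $j=j(Q)$. Either $j=0$ or $\ell(Q)<r_{j-1}$, so
$\log w_j$ oscillates by at most $4\delta$ on $Q$. This proves
\eqref{eq:CA} with $K=e^{8\delta}$.

If $T\in\cT_k(Q)$, the bound $r_i\leq5^{-i}r_{i-1}$ implies
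$j(T)-j\leq1+\sqrt{2k}$. Since $|\log g_i|\leq\delta$, it follows from
\eqref{eq:cells} that
\[
 C^{-1}e^{-\delta\sqrt{2k}}(w_j)_Q\leq\lambda_w(T)\leq\Lambda_w(T)
 \leq Ce^{\delta\sqrt{2k}}(w_j)_Q.
\]
Both defining series converge for all $s,t>0$, and $(w_j)_Q$ cancels in
their product. Hence \eqref{eq:UC} holds for every tuple.
\end{proof}

\section{Boundary regularity and boundary Harnack}\label{sec:boundary}

We assume \eqref{eq:CA}. Constants now depend on $n$ and $K$. We repeatedly
use the comparison principle: a subsolution $g$ of finite energy in a
bounded open set $D$, with $g^+\in\Vz(D)$, is nonpositive. This follows by
testing with $g^+$.

\subsection{Capacitary potentials}

The \emph{potential} of $F$ in $D$ is the element $V$ of least norm in the
closure of the convex set $\cA(F,D)$ in $\Vz(D)$. It satisfies
$0\leq V\leq1$, $V=1$ almost everywhere on $F$, and $\cE(V)=\capa(F,D)$.
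Since truncation decreases energy, first variations show that $V$ is a
supersolution in $D$ and a solution in $D\setminus F$. Differences of
functions in $\cA(F,D)$ belong to $\Vz(D\setminus F)$. Hence
$\cE(V,\varphi)=\cE(V)$ for all $\varphi$ in the closure of $\cA(F,D)$.
Taking $\varphi=\chi(V/M)$ gives
\begin{equation}\label{eq:level}
 \cE(\min\{V,M\})=M\capa(F,D),\qquad0<M\leq1.
\end{equation}

The next two lemmas bound potentials from below and from above.

\begin{lem}\label{lem:potlower}
If $F\subset\overline Q$, its potential in $2Q$ satisfies
$V\geq c\capa(F,2Q)/\cc(Q)$ almost everywhere in $Q$.
\end{lem}

\begin{proof}
Let $Q'=(3/2)Q$. The function $V$ is a continuous solution near the
connected set $\partial Q'$. By \eqref{eq:H}, its maximum and minimum on
$\partial Q'$ are comparable. By comparison, $V\geq\min_{\partial Q'}V$ in
$Q'$. Let $M\in(0,1]$ be any upper bound for $V$ on $\partial Q'$. Then
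$V\leq M$ outside $Q'$, again by comparison.

Tile $Q'$ by cubes $P$ of side $\ell(Q)/4$, and take the maximum of nearly
optimal functions for the capacities $\cc(P)$. By \eqref{eq:capcomp}, this
gives $\psi\in\cA(\overline{Q'},2Q)$ with $\cE(\psi)\leq C\cc(Q)$. Since
$\nabla\psi=0$ in $Q'$, \eqref{eq:level} yields
\[
 \capa(F,2Q)=\cE(V,\psi)\leq C\bigl(M\capa(F,2Q)\,\cc(Q)\bigr)^{1/2}.
\]
Thus $\max_{\partial Q'}V\geq c\capa(F,2Q)/\cc(Q)$.
\end{proof}

Let $Q_j=Q(\xi,2^{-j})$ for $j\in\mathbb Z$, and let $V$ be the potential
of a compact set $F\subset\overline Q_i$ in $2Q_i=Q_{i-1}$. For
$j\geq i-1$, let $p_j$ be the orthogonal projection of $V$ onto
$\Vz(Q_j)$. Then $h_j=V-p_j$ is the harmonic replacement of $V$ in $Q_j$,
and $h_{i-1}=0$. As $V$ is a supersolution, $p_j\geq0$.

If $p\in\Vz(Q_j)$ and $0\leq g\in\cF$, approximation shows that
$(p-g)^+\in\Vz(Q_j)$. Testing with such functions, we see that harmonic
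replacement in $Q_j$ preserves nonnegative constant lower bounds on $Q_j$.
The function $h_{j+1}-h_j$ is the replacement of $p_j$ in $Q_{j+1}$.
Consequently $0\leq h_j\leq h_{j+1}\leq V$.

\begin{lem}\label{lem:potupper}
With this notation,
\begin{equation}\label{eq:potupper}
 \sup_jh_j(\xi)\leq C\sum_{j\geq i}
 \frac{\capa(F\cap\overline Q_j,2Q_j)}{\cc(Q_j)}.
\end{equation}
\end{lem}

\begin{proof}
Fix $j\geq i-1$, and put $\mu=\essinf_{Q_{j+2}}p_j$ and
$g=\min\{p_j,\mu\}$. Since $0\leq h_{j+1}-h_j\leq p_j$, the Harnack
inequality in $Q_{j+1}$ gives $(h_{j+1}-h_j)(\xi)\leq H\mu$.

Let $k=\max\{i,j\}$ and $\varphi\in\cA(F\cap\overline Q_k,2Q_k)$. Testing
the supersolution $V$ with $\varphi^2(1-V)$ gives
$\int\varphi^2a\nabla V\cdot\nabla V\d x\leq4\cE(\varphi)$, and hence
$\cE(V,\varphi^2)\leq4\cE(\varphi)$. Moreover
$g(1-\varphi^2)\in\Vz(2Q_i\setminus F)$ and $(\mu-g)\varphi^2\geq0$. By
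\eqref{eq:caplower},
\[
 c\mu^2\cc(Q_j)\leq\cE(g)=\cE(V,g)=\cE(V,g\varphi^2)
 \leq\mu\cE(V,\varphi^2)\leq4\mu\cE(\varphi).
\]
Thus $\mu\leq C\capa(F\cap\overline Q_k,2Q_k)/\cc(Q_k)$. Sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wiener}}

Put $\omega_j=\capa(\overline Q_j\setminus\Om,2Q_j)/\cc(Q_j)$. By
\eqref{eq:capcomp}, condition \eqref{eq:wiener} says that
$\sum_{j\geq0}\omega_j=\infty$.

Suppose first that the series diverges. It suffices to consider
$u=H_\Om f$ with $f$ Lipschitz. Let $b>f(\xi)$, and put
$M_j=\sup_{\Om\cap Q_j}(u-b)^+$. Take $j$ so large that $f\leq b$ on
$2Q_j$, and let $V$ be the potential of $\overline Q_j\setminus\Om$ in
$2Q_j$. Choose $z_k\in C_0^\infty(\Om)$ and
$V_k\in\cA(\overline Q_j\setminus\Om,2Q_j)$ that converge in energy to
$u-f$ and $V$. The Lipschitz functions
\[
 \bigl(\min\{f+z_k-b,M_{j-1}\}-M_{j-1}(1-V_k)\bigr)^+
\]
vanish on $\partial(\Om\cap2Q_j)$. In $\Om\cap2Q_j$ they converge in energy
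to $(u-b-M_{j-1}(1-V))^+$. By comparison this limit is zero.
Lemma~\ref{lem:potlower} now gives $M_j\leq(1-c\omega_j)M_{j-1}$, so
$M_j\to0$. The same argument applies to $-f$, and $\xi$ is regular.

Suppose next that the series converges. We first show that $\{\xi\}$ has
zero capacity. Let $V$ be its potential in $2Q_i$. For all large $i$,
\eqref{eq:potupper} gives $h_j(\xi)\leq1/4$ for every $j$. Choose
$\varphi\in\cA(\{\xi\},2Q_i)$ supported where $h_j\leq1/2$. Then
\[
 \cE(V,h_j)=\cE(V,h_j\varphi)\leq\tfrac12\cE(V,\varphi)=\tfrac12\cE(V).
\]
Therefore $\tfrac12\cE(V)\leq\cE(V,p_j)\leq\cE_{Q_j}(V)$, which tends to
zero. Thus $\capa(\{\xi\},2Q_i)=0$ for all large $i$, and by monotonicity
for all $i$.

Now fix $i$ with $\Om\Subset Q_i$, and let $V$ be the potential of
$F=\overline Q_J\setminus\Om$ in $2Q_i$. The $j$th term in
\eqref{eq:potupper} is at most $\omega_j$. It tends to zero as
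$J\to\infty$, by the preceding paragraph. Hence we can fix $J$ so that
$h_j(\xi)\leq1/2$ for all $j$.

Let $0\leq f\leq1$ be Lipschitz, supported in $Q_J$, with $f(\xi)=1$. On
$\partial\Om$ it lies below every function in $\cA(F,2Q_i)$. Approximation
and comparison, as above, give $H_\Om f\leq V$ in $\Om$. If $\xi$ were
regular, we would have $V\geq3/4$ in $\Om\cap Q_j$ for large $j$. Also
$V=1$ almost everywhere on $Q_j\setminus\Om$. This would give
$h_j(\xi)\geq3/4$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:BHI}}

Theorems 1.6 and 1.8 of \cite{N} are proved in Sections 2.3, 4 and 5 of
that paper. The assumptions \eqref{eq:UC} and \eqref{eq:admissible},
including $n\geq3$, enter those proofs only through
\cite[Proposition 2.2]{N}; compare \cite[Remark 5.7]{N}. What is used from
that proposition is local boundedness of subsolutions, the inequality
\eqref{eq:H}, and the inequality \eqref{eq:WH} for one fixed positive
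exponent, with constants independent of the cube.
Theorem~\ref{thm:harnack} provides these three statements under
\eqref{eq:CA}, for all $n\geq2$, with constants depending only on $n$ and
$K$. The proofs in \cite{N} therefore apply without change.\qed

\end{document}
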